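\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumerate}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{para}

\newcommand\fM{{\mathfrak M}}
\newcommand\fN{{\mathfrak N}}
\newcommand\fQ{{\mathfrak Q}}
\newcommand\fG{{\mathfrak G}}
\newcommand\fB{{\mathfrak B}}
\newcommand\fC{{\mathfrak C}}
\newcommand\fK{{\mathfrak K}}
\newcommand\fP{{\mathfrak P}}
\newcommand\fR{{\mathfrak R}}
\newcommand\fS{{\mathfrak S}}
\newcommand\fU{{\mathfrak U}}
\newcommand\fX{{\mathfrak X}}
\newcommand\fY{{\mathfrak Y}}
\newcommand\FF{{\mathbb F}}
\newcommand\cb{\overline\chi}
\newcommand\eps{\varepsilon}
\newcommand\voct{V_{\rm oct}}
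\DeclareMathOperator\vol{vol}
\DeclareMathOperator\area{area}
\DeclareMathOperator\kish{kish}
\DeclareMathOperator\Ric{Ric}
\DeclareMathOperator\inter{int}
\DeclareMathOperator\dist{dist}

\begin{document}

\title[Homology and volume of $3$-orbifolds]{A Linear Bound for the Homology of a Hyperbolic $3$-Orbifold in Terms of Its Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $\dim H_1(\fM;\FF_p)\le10+60\vol\fM$ for every closed, orientable, hyperbolic $3$-orbifold $\fM$ and every prime $p$. If the singular set is a link and $\fM$ contains no embedded negative turnover, then $\vol\fM\le1.72$ implies $\dim H_1(\fM;\FF_2)\le14$, and $\vol\fM\le1.41$ implies $\dim H_1(\fM;\FF_2)\le11$. This sharpens two estimates of Shalen and removes their irreducibility hypotheses. The proofs combine minimal surfaces of index one with volume estimates for guts.
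\end{abstract}

\maketitle

\section{Introduction}

The fundamental group of a closed hyperbolic $3$-orbifold $\fM$ has rank at most a constant times $\vol\fM$ \cite{BGLS}, so $\dim H_1(\fM;\FF_p)$ obeys a linear bound. Kapon and Slutsky \cite{KS} have recently proved linear bounds for Betti numbers of negatively curved orbifolds over any field. These results do not supply numerical constants. For manifolds there are explicit coefficients, such as $334.08$ \cite{ALM} and $168.602$ \cite{GS}. For orbifolds, where the question bears on the enumeration of arithmetic lattices, the numerical bounds known to me concern small volumes and require topological hypotheses.

To state them, let $\fM$ be orientable, suppose that $\pi_1(\fM)$ contains no hyperbolic triangle group, and set $d=\dim H_1(\fM;\FF_2)$. The main result of Shalen's paper \cite{Sh1} assumes further that the singular set is a link, and that $\fM$ and its two-sheeted covers have irreducible underlying manifolds. It gives $d\le7$, $11$ or $15$ when $\vol\fM\le0.61$, $1.22$ or $1.72$ respectively; the last bound is stated as $13$ in \cite[Proposition F]{Sh2}. Without irreducibility, the monograph \cite{Sh2} gives $d\le7$, $13$, $14$, $28$, $29$ for volumes below $0.305$, $0.4575$, $0.61$, $0.7625$, $0.915$. For an arbitrary singular set it gives $d\le23$, $43$, $79$ for volumes below $0.07625$, $0.1525$, $0.22875$. Futer and Shalen \cite{FS} have since placed strong restrictions on the underlying manifold of an orbifold of low volume.

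Our first result, proved below as Theorem \ref{mainA}, needs none of these hypotheses and covers all volumes.

\begin{thmA}
For every closed, orientable, hyperbolic $3$-orbifold $\fM$ and every prime $p$,
$$\dim H_1(\fM;\FF_p)\le10+60\vol\fM.$$
\end{thmA}

The numbers improve if $\fM$ contains no embedded negative turnover, a condition implied by the absence of hyperbolic triangle groups. The next two results are Theorems \ref{mainB} and \ref{mainC}.

\begin{thmB}
Let $\fM$ be a closed, orientable, hyperbolic $3$-orbifold which contains no embedded negative turnover and has a link as singular set. Then $\dim H_1(\fM;\FF_2)\le10+20\vol\fM$. If $\vol\fM$ is at most $0.65$, $1.41$ or $1.72$, then $\dim H_1(\fM;\FF_2)$ is at most $10$, $11$ or $14$ respectively.
\end{thmB}

\begin{thmC}
Let $\fM$ be a closed, orientable, hyperbolic $3$-orbifold which contains no embedded negative turnover. If $\vol\fM\le0.305$, then $\dim H_1(\fM;\FF_2)\le10$.
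\end{thmC}

I do not expect these constants to be optimal. The additive constant $10$ is inherent in the method, which therefore does not recover either of Shalen's bounds $d\le7$. Nor do we reach, without irreducibility, the value $13$ mentioned above.

The proofs make no use of the topology of the underlying manifold. An orbifold is swept out by distance spheres whose areas are bounded in terms of its volume. In Section \ref{sec:minmax} we deduce that either it contains an incompressible surface of bounded complexity, or its homology is carried by a surface of bounded complexity. The use of min-max surfaces as Heegaard surfaces goes back to Pitts and Rubinstein (see \cite{MN}), and the estimate for surfaces of index one is the argument of Hersch and of Yang and Yau \cite{YY}. We use the Allen--Cahn form of min-max theory, due to Guaraco \cite{Gu}.

Incompressible surfaces are handled, as in \cite{CDS} and \cite{Sh1}, by the inequality of Agol, Storm and Thurston \cite{AST}. Section \ref{sec:acyl} bounds from below the volume of an acylindrical suborbifold, following \cite{Mi}, \cite{Ra} and \cite{AR}. Section \ref{sec:hier} treats orbifolds with no acylindrical suborbifold. They can be dismantled along annuli and disks, and we show that the homology lost at each stage after the first is controlled by the guts of the region removed in two consecutive stages. In Section \ref{sec:main} we apply the min-max argument to innermost acylindrical suborbifolds and add up the estimates.

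\section{Conventions and preliminaries}

\begin{para}\label{conv}
Orbifolds are compact and orientable. A {\it surface} is a closed orientable $2$-suborbifold. A {\it turnover} will always mean a sphere with three cone points and negative Euler characteristic; it is automatically incompressible. We write $\cb=-\chi$ for the negative of the orbifold Euler characteristic, and $\cb_+$ for the sum of $\max(\cb,0)$ over components. A connected $2$-orbifold with $\cb>0$ has $\cb\ge1/42$, has $\cb\ge1/6$ unless it is a turnover, and has at most $6\cb$ boundary circles. The closed ones with $0<\cb<1/3$ are turnovers or spheres with cone orders $(2,2,2,n)$, $3\le n\le5$.
\end{para}

\begin{para}
Fix a prime $p$. Cohomology is orbifold (Borel) cohomology with coefficients in $\FF_p$, so that $H^1(\fY)={\rm Hom}(\pi_1(\fY),\FF_p)$ for connected $\fY$. Set
$$h(\fY)=\dim H^1(\fY),\qquad\sigma(\fY)=\dim H^1(\fY,\partial\fY).$$
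A connected surface $\fS$ of genus $g$ with $n$ cone points has $h(\fS)\le2g+\max(n-1,0)$ and $\cb(\fS)\ge2g-2+n/2$. With the list in \ref{conv}, this gives
\begin{equation}\label{hS}
h(\fS)\le2\cb_+(\fS)+3;\qquad h(\fS)\le8\cb(\fS)+1\ \text{ if $\cb(\fS)>0$ and $\fS$ is not a turnover.}
\end{equation}

Throughout, $\fM$ is a closed, connected, hyperbolic $3$-orbifold of volume $V$. Let $\fK\subset\fM$ be a disjoint union of $c\ge1$ connected surfaces and $3$-suborbifolds, and let $\fM\setminus\fK$ denote the complement of an open regular neighborhood. The exact sequence of the pair gives
\begin{equation}\label{pair}
h(\fM)=1-c+\sigma(\fM\setminus\fK)+{\rm rank}\bigl(H^1(\fM)\to H^1(\fK)\bigr).
\end{equation}
\end{para}

\begin{para}\label{jsj}
Call a $3$-suborbifold $\fN\ne\fM$ of $\fM$, possibly empty or disconnected, {\it admissible} if its boundary components are incompressible in $\fM$. By \cite[Section 4]{Sh1}, essential annular suborbifolds (annuli, or disks with two cone points of order $2$) divide $\fN$ into pieces of three kinds. These are the {\it pages}, which are $I$-fibered, have $\cb>0$, and meet $\partial\fN$ in their horizontal boundaries; solid toric orbifolds; and the components of the guts $\fG=\kish\fN$. We count thickened annuli as solid toric pieces, so that the pages are disjoint from $\fG$ and from each other. Each component of $\partial_0\fG:=\fG\cap\partial\fN$ has $\cb>0$.

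In a lift $\widetilde\fN\subset\mathbb H^3$ of a component of $\fN$, the annular suborbifolds lift to strips, each with its edges in two different boundary planes. They divide $\widetilde\fN$ into a tree of pieces. This gives (i) below. The decomposition lifts to manifold covers \cite[Proposition 4.6]{Sh1}, where the annulus and enclosing theorems \cite{JS}, \cite{Jo} give (ii) and (iii).
\begin{enumerate}[(i)]
\item A non-elementary subgroup of $\pi_1(\fM)$ stabilizes at most one piece of $\widetilde\fN$. If it stabilizes a piece and a boundary plane, their intersection is non-empty and connected.
\item If an element of infinite order stabilizes two components of $\partial_0\widetilde\fG$, where $\widetilde\fG$ is a lift of a component of $\fG$, then they are joined by a frontier strip invariant under a power of that element. Hence a non-elementary group stabilizing $\widetilde\fG$ stabilizes at most one boundary plane of $\widetilde\fN$.
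\item If an $I$-fibered suborbifold of $\fN$ has $\cb>0$ and its lifted fibers join distinct boundary planes, then its horizontal boundary can be isotoped in $\partial\fN$ into the pages.
\end{enumerate}

A non-empty, connected, admissible $\fQ$ is {\it acylindrical} if $\kish\fQ=\fQ$. Its double is then hyperbolic \cite{BMP}, so $\fQ$ has a hyperbolic metric with totally geodesic boundary. By $\vol\fQ$ we always mean the volume of this metric. For admissible $\fN$, or for $\fN=\fM$, set
$$\kappa(\fN)=\sup\{\cb(\partial\kish\fB):\fB\subset\fN\text{ admissible}\}.$$
Let $\voct=3.6638\ldots$ be the volume of the regular ideal octahedron; thus $2/\voct<0.546$.
\end{para}

\begin{proposition}\label{ast}
We have $\kappa(\fM)\le2V/\voct$, and $\cb(\partial\fQ)\le\kappa(\fQ)\le2\vol\fQ/\voct$ for acylindrical $\fQ$. If $\fQ_1,\ldots,\fQ_k$ are disjoint and acylindrical, then
$$\sum\vol\fQ_i+\tfrac12\voct\,\kappa\bigl(\fM\setminus\textstyle\bigcup\fQ_i\bigr)\le V.$$
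\end{proposition}

\begin{proof}
We use the orbifold form of the results of \cite{AST}. If $\fM$ is split along disjoint incompressible surfaces, then $V$ is at least the sum, over the pieces $\fB$, of half the Gromov volume of the double of $\fB$ \cite[Theorem 5.5]{Sh1}. Each term is at least $\voct\cb(\kish\fB)=\frac12\voct\cb(\partial\kish\fB)$ \cite[Theorem 5.8]{Sh1}, and equals $\vol\fB$ if $\fB$ is acylindrical. Apply this to $\fM$ and to the double of $\fQ$.
\end{proof}

\section{Minimal surfaces of index one}\label{sec:minmax}

In this section $\fQ$ is a connected hyperbolic $3$-orbifold of volume $v$ whose boundary is totally geodesic or empty.

\begin{para}
Let $f$ be the distance from $\partial\fQ$, or from a point if $\fQ$ is closed. We call $w$ a {\it width bound} for $\fQ$ if, for some such $f$ and some $w_0<w$, almost all level sets of $f$ have area at most $\pi w_0$.
\end{para}

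\begin{lemma}\label{width}
\begin{enumerate}[(1)]
\item If $\fQ$ is closed and has a point with local group of order at least $n$, and $\sinh\rho-\rho>nv/\pi$, then $2(\cosh\rho-1)/n$ is a width bound. For every closed $\fQ$, the number $1.91v+1/3$ is a width bound.
\item If $\fQ$ is acylindrical, then $1.19v$ is a width bound. If also $v\le1.72$ and $\cb(\partial\fQ)\le3/5$, then $1.55$ is a width bound.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A(t)$ be the area of $\{f=t\}$. For (1), let $m\ge n$ be the order of the local group. A ball of radius $t$ in $\mathbb H^3$ has area $a(t)=2\pi(\cosh2t-1)$ and volume $b(t)=\pi(\sinh2t-2t)$. Since a Dirichlet domain is star-shaped, $A/a$ is non-increasing. Hence $A\le\min(a/m,va/b)$. As $a$ increases and $a/b$ decreases, the first assertion follows. If $b(t)=v$, then $a(t)-2v\le4\pi t^2\le\pi(6v/\pi)^{2/3}\le4v+\pi/3$, which gives the second.

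For (2), $A(t)/\cosh^2t$ is non-increasing. Hence $A(t)\le2\pi\cb(\partial\fQ)\cosh^2t$ and $A(t)\le2v/F(t)$, where $F(t)=\tanh t+t/\cosh^2t$. The function $F$ increases and then decreases to $1$. So for $0<s\le1/2$ and all $t$,
$$A(t)\le\max\bigl(2\pi\cb(\partial\fQ)\cosh^2s,\ 2v/F(s)\bigr).$$
For the first assertion take $s=0.283$ and use $\cb(\partial\fQ)\le0.546v$. For the second take $s=1/2$.
\end{proof}

\begin{para}\label{carry}
A connected surface in $\fQ$ is {\it essential} if it is incompressible and not boundary-parallel. A {\it $w$-surface} is an essential surface $\fS$ with $\cb(\fS)\le w$, and with $\cb(\fS)\le w/2$ if $\fS$ does not separate $\fQ$. A $3$-suborbifold $\Omega\subset\inter\fQ$ is {\it $w$-thin} if $\cb_+(\partial\Omega)\le w$. A connected suborbifold $\fY$ {\it carries} if $H^1(\fQ)\to H^1(\fY)$ is injective.

Suppose that each of finitely many disjoint, connected, separating surfaces has a side which carries. Then some complementary piece carries. Indeed, orient each edge of the dual tree towards a carrying side, and let $\fP$ be a sink. By excision, $H^1(\fQ,\fP)$ is the direct sum of the groups $H^1(\fQ,\fY)$, where $\fY$ runs over the chosen sides of the surfaces adjacent to $\fP$. Each summand maps to zero in $H^1(\fQ)$. Likewise, a surface carries if both its sides do.
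\end{para}

\begin{lemma}\label{thin}
Let $\Omega$ be $w$-thin. If $\partial\Omega$ has an essential component, then $\fQ$ contains a $w$-surface. If $\fQ$ contains no $w$-surface, then each component of $\partial\Omega$ separates $\fQ$ and has a side which carries.
\end{lemma}

\begin{proof}
Compress $\partial\Omega$ along discal $2$-orbifolds as long as possible. This does not increase $\cb_+$. We reach a $w$-thin $\Omega'$ whose boundary components are spherical or incompressible, and include the essential components of $\partial\Omega$. Non-separating components of $\partial\Omega'$ are essential, and if there is one there are at least two. Thus there is a $w$-surface whenever $\partial\Omega'$ has an essential component.

Otherwise each component of $\partial\Omega'$ cuts off a discal $3$-orbifold or a boundary collar, so it separates and has a carrying side. Now undo the compressions one at a time. A new component $\fS$ arises by adding a tube to one or two old components, and it separates because they do. By \ref{carry}, some complementary piece of these one or two components carries. Either that piece lies in a side of $\fS$, or it is obtained from a side of $\fS$ by attaching a $2$-handle, so that the side is $\pi_1$-surjective in it. In both cases a side of $\fS$ carries.
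\end{proof}

\begin{para}\label{analysis}
We recall the analytic results to be used. Let $M$ be a closed Riemannian $3$-manifold with an isometric action of a finite group $G$. On a minimal surface consider the form
$$J(\varphi)=\int|\nabla\varphi|^2-(|A|^2+\Ric(\nu,\nu))\varphi^2$$
on {\it functions} $\varphi$. We call the surface stable if $J\ge0$; for a one-sided surface this means that its two-sided cover is stable.

(i) For a generic $G$-invariant smooth metric, no closed immersed minimal surface has a non-zero Jacobi field \cite[Theorem 2.1]{Wh2}. In such a {\it bumpy} metric, closed stable surfaces are strictly stable, and by compactness only finitely many embedded ones satisfy a given area bound.

(ii) Let $K_0\subset M$ be a compact domain with strictly mean convex boundary. Its level set flow $K_t$ is nested, and the area of $\partial K_t$ does not increase. For large $t$, $\partial K_t$ is smooth (or empty), and it converges smoothly, with one or two sheets, to finitely many stable minimal surfaces \cite[Section 11]{Wh1}.

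(iii) Put $W(u)=(1-u^2)^2/4$, $q(s)=\tanh(s/\sqrt2)$ and $c_0=\int(q')^2$. The critical points of $E_\eps(u)=\int\eps|\nabla u|^2/2+W(u)/\eps$ are the solutions of $\eps^2\Delta u=W'(u)$. Let $u_\eps$, $\eps\to0$, be solutions with $E_\eps(u_\eps)\le c_0a$. A subsequence concentrates on a stationary integral varifold of mass at most $a$. Off its support $Z$, the $u_\eps$ tend to $\pm1$ locally uniformly and exponentially fast. Let $\Omega$, the {\it limit region}, be the closure of the set where the limit is $1$. The multiplicity is odd almost everywhere on $\partial\Omega$ and even almost everywhere on the rest of $Z$ \cite{HT}, \cite{Gu}.

(iv) Suppose that each point of an open set $O$ has a neighborhood in which the $u_\eps$ are stable. Then $Z\cap O$ is a smooth embedded minimal surface \cite{TW}. For $\varphi$ compactly supported in $O$, with zero normal derivative on $Z$, the upper limit of the second variation of $E_\eps$ at $\varphi|\nabla u_\eps|$ is at most $c_0J(\varphi)$, counted with multiplicity \cite{Hi}. Near a point of multiplicity $m$, the zero set of $u_\eps$ consists of $m$ graphs converging in $C^2$. They have mean curvature $o(\eps|\log\eps|)$ and are at least $\eps|\log\eps|$ apart \cite[Sections 3 and 4]{CM}.
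\end{para}

\begin{lemma}\label{limit}
Suppose that the $u_\eps$ in \ref{analysis}(iii) are $G$-invariant, and have index at most one on $G$-invariant functions. Then $Z$ is a smooth embedded minimal surface, $J$ has index at most one on its invariant functions, and every unstable component has multiplicity one.
\end{lemma}

\begin{proof}
A first eigenfunction on an invariant open set can be chosen invariant. So $u_\eps$ is stable on one of any two disjoint invariant open sets. After passing to a subsequence, \ref{analysis}(iv) therefore applies with $O$ the complement of a single orbit $\Lambda$. It shows that $J$ has index at most one on invariant functions supported off $\Lambda$. Hence $Z$ is stable in small punctured balls about $\Lambda$, and Schoen's curvature estimate gives $|A|\le C/\dist(\cdot,\Lambda)$ there. Such singularities are removable \cite[Theorem 1.2]{MPR}. Points have zero capacity, so the index bound holds on all of $Z$.

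On a component of multiplicity at least two we argue as in \cite[Section 4]{CM}. By \ref{analysis}(iv), the distance $\gamma_\eps>0$ between the outermost sheets satisfies, away from $\Lambda$, an elliptic equation $L_\eps\gamma_\eps=o(\gamma_\eps)$, where $L_\eps$ tends to the Jacobi operator. By Harnack's inequality, the normalized $\gamma_\eps$ subconverge to a positive Jacobi function off $\Lambda$. Thus the component is stable.
\end{proof}

\begin{proposition}\label{trichotomy}
If $w$ is a width bound for $\fQ$, then one of the following holds.
\begin{enumerate}[(a)]
\item $h(\fQ)\le2w+4$.
\item Some connected separating surface, of genus $g$ with $n$ cone points, carries. Here $g+n/2\le w+5$, and $g+n/2\le w+4$ if $g$ is even.
\item $\fQ$ contains a $w$-surface.
\end{enumerate}
In particular, either $h(\fQ)\le2w+10$ or (c) holds.
\end{proposition}

\begin{proof}
Assume that (a) and (c) fail.

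{\it Step 1: the metric and the path.} Let $\fX$ be $\fQ$ if $\fQ$ is closed, and the double of $\fQ$ otherwise. Write $\fX=M/G$ with $M$ a closed manifold and $G$ finite. Functions on $\fX$ are invariant functions on $M$; integrals are taken over $\fX$. For small $\delta>0$ let $\fU$ be the closed $\delta$-neighborhood of $\fQ$, and let $\fQ_0$ be $\fQ$ minus the open $\delta$-collar of its boundary. Both $\fU$ and $\fU':=\overline{\fX-\fQ_0}$ have strictly convex (or empty) boundary. We use the terms of \ref{carry} in $\fU$, which is diffeomorphic to $\fQ$. Extend $f$ by setting $f=-\min(\dist(\cdot,\fQ),\delta/2)$ outside $\fQ$.

Replace the metric by a nearby bumpy metric with sectional curvature at least $-1-\eta$. By the Gauss equation, a two-sided immersed closed minimal surface $\fS$ satisfies
\begin{equation}\label{gauss}
\int_\fS|A|^2+\Ric(\nu,\nu)\ \ge\ 4\pi\cb(\fS)-4(1+\eta)\area\fS.
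\end{equation}
In particular, $\pi\cb(\fS)\le(1+\eta)\area\fS$ if $\fS$ is stable.

Consider the path $p_t=q((f-t)/\eps)$. Here $t$ decreases from $1+\max f$ to $-1$ if $\fQ$ is closed, and to $0$ otherwise. If $\delta$ and the perturbation are small, the coarea formula gives a $w_1$ with $(1+\eta)w_1\le w$ such that $\max_tE_\eps(p_t)<c_0\pi w_1$ for all small $\eps$.

{\it Step 2: large and small regions.} Let $\mathcal R$ be the finite set of $3$-suborbifolds of $\fU$ whose boundaries are (possibly empty) stable minimal surfaces of area at most $\pi w_1$. They lie in $\inter\fU$ by convexity, and they are $w$-thin.

By Lemma \ref{thin}, a boundary component of a $w$-thin region separates and has a carrying side. It has only one, since otherwise \ref{carry} and \eqref{hS} would give (a). Hence {\it any disjoint family of such surfaces has exactly one complementary piece which carries.} Call a member of $\mathcal R$ {\it large} if one of its components carries, and {\it small} otherwise.

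{\it Step 3: barriers.} Let $D\subset\fX$ be a domain with strictly mean convex boundary. Let $s$ be the signed distance to $\partial D$, positive inside, smoothly truncated outside a thin neighborhood of $\partial D$. For $\psi_D=q(s/\eps)+c\eps$ we have
$$-\eps^2\Delta\psi_D+W'(\psi_D)=\eps\bigl(-q'\Delta s+cW''(q)\bigr)+O(\eps^2).$$
Now $-\Delta s>0$ near $\partial D$, and $q'$ is bounded away from zero where $W''(q)\le1$. So for a small fixed $c>0$, the function $\psi_D$ is a strict supersolution for all small $\eps$, and $-\psi_D$ is a strict subsolution. (For $D=\fX$ or $\emptyset$ take $\psi_D=\pm1+c\eps$.) The path $p_t$ lies below $\psi_\fU$. It starts below $\psi_\emptyset$ and ends above $-\psi_{\fU'}$.

{\it Step 4: a saddle.} By \ref{analysis}, for small $\eps$ each stable solution $u\le\psi_\fU$ of energy at most $c_0\pi w_1$ is $L^1$-close to $2\cdot1_\Omega-1$ for exactly one $\Omega\in\mathcal R$. Give $u$ the type, large or small, of $\Omega$. We claim that there are invariant solutions $u^-_\eps\le u_\eps\le u^+_\eps\le\psi_\fU$, of energy at most $c_0\pi w_1$, such that
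\begin{itemize}
\item $u_\eps^\pm$ are stable and of different types, and $u_\eps$ has invariant index at most one;
\item each strict supersolution $\psi>u_\eps$ satisfies $\psi\ge u_\eps^+$, and each strict subsolution $\psi<u_\eps$ satisfies $\psi\le u_\eps^-$.
\end{itemize}

Fix $\eps$. By the Sard--Smale theorem there are arbitrarily small invariant functions $\zeta$ such that the gradient flow $\partial_tu=\eps^2\Delta u-W'(u)+\zeta$ on invariant functions has only non-degenerate equilibria. The flow preserves order and the set $\{-2<u<\psi_\fU\}$, which contains finitely many equilibria. For small $\zeta$, the stable ones whose energy does not exceed that of the path are close to stable solutions of the original equation, and so have types.

An equilibrium $u$ of index one has a positive first eigenfunction. Its unstable manifold therefore consists of an increasing and a decreasing orbit, which converge to stable equilibria $u^\pm$. Perturb the path so that it misses the stable manifolds of the equilibria of index at least two; these have codimension at least two. Suppose that $u^+$ and $u^-$ have the same type for every $u$ of index one that attracts a point of the path, and give $u$ that type. Then the type of the limit of the flow is locally constant along the path. But by Step 3 it is small at the start, and at the end it is the type of a region containing $\fQ_0$, hence large. So some $u^\pm$ have different types. Letting $\zeta\to0$ and using the comparison principle proves the claim.

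Pass to a subsequence $\eps\to0$, and let $\Omega_-\subset\Omega\subset\Omega_+$ be the limit regions. Since the types differ, $\Omega_+$ is large and $\Omega_-$ is small. Let $Z$ be the limit surface of $u_\eps$. By Lemma \ref{limit}, its image in $\fX$ has at most one unstable component $\Sigma$, and $\Sigma\subset\partial\Omega$.

{\it Step 5: flowing away from $\Sigma$.} If there is no $\Sigma$, put $N=N_t=\emptyset$. Otherwise $\Sigma$ misses $\partial\Omega_\pm$ by the maximum principle. Push it slightly to both sides by its first eigenfunction. This gives a neighborhood $N_0$ with strictly mean convex complement. Let $N_t$ be its level set flow, computed in $M$, and let $N$ be the closure of $\bigcup N_t$. By the avoidance principle, $N_t$ lies in $\inter\fU$ and misses $\partial\Omega_\pm$ and $Z-\Sigma$.

Fix a large $t$. By \ref{analysis}(ii), the components of $N-\inter N_t$ are $I$-fibered, and the part of $\partial N_t$ on either side of $\Sigma$ is a graph over a stable two-sided immersed surface of area at most $\area\Sigma$. Hence $\Omega\cup N_t$ and $\overline{\Omega-N_t}$ are $w$-thin.

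The frontier of $\Omega\cup N\cup Z$ consists of strictly stable surfaces. Pushing outward by their first eigenfunctions gives arbitrarily small neighborhoods $D$ of this set with strictly mean convex boundary. By \ref{analysis}(iii), $u_\eps<\psi_D$ for small $\eps$. So $u_\eps^+\le\psi_D$ and $\Omega_+\subset D$. It follows that $\Omega_+\subset\Omega\cup N$. Symmetrically $\Omega_-\supset\Omega-N$. Thus $\Omega_+-\Omega_-\subset N$.

{\it Step 6: conclusion.} Any two components of $\partial\Omega_-$, $\partial\Omega_+$ and $\partial N_t$ are disjoint or equal. Let $\fP$ be the carrying piece for this family. It lies in the carrying pieces for $\partial\Omega_+$ and for $\partial\Omega_-$. Hence it lies in $\overline{\Omega_+-\Omega_-}\subset N$, and in particular $\Sigma$ exists.

If $\fP$ lay in a component of $N-\inter N_t$, that component would carry. Its group contains the group of a component of $\partial N_t$ with index at most two, so \eqref{hS} would give (a). Thus $N_t$ carries. If $\alpha\in H^1(\fU)$ vanishes on $\Sigma$, then $N_0$ has $p$ disjoint lifts to the corresponding cover. Their flows remain disjoint, so $\alpha$ vanishes on $N_t$, and $\alpha=0$. Thus $\Sigma$ carries. It separates, because it is homologous to a union of components of $\partial N_t$.

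Finally, let $\Sigma$ have genus $g$ and $n$ cone points. Its underlying Riemann surface has a non-constant holomorphic map to $S^2\subset\mathbb R^3$ of degree at most $\lfloor(g+3)/2\rfloor$. After composition with a M\"obius transformation, the three coordinates are orthogonal to the first eigenfunction of $J$ (cf.\ \cite{YY}). By Lemma \ref{limit}, $J$ is non-negative on each of them. Summing and using \eqref{gauss}, we get
$$2g-2+n/2\le\cb(\Sigma)\le w+2\lfloor(g+3)/2\rfloor,$$
which is (b).
\end{proof}

\section{Acylindrical suborbifolds}\label{sec:acyl}

Call an acylindrical $\fQ\subset\fM$ {\it innermost} if each acylindrical suborbifold of $\inter\fQ$ is the complement of a boundary collar.

\begin{lemma}\label{inner}
Every acylindrical suborbifold contains an innermost one. Suppose that $\fQ$ is innermost, or that $\fQ=\fM$ and $\fM$ has no acylindrical suborbifold. If $\fS\subset\fQ$ is essential, then $\fQ\setminus\fS$ contains no acylindrical suborbifold, and $\fS$ is not a turnover.
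\end{lemma}

\begin{proof}
A connected admissible suborbifold of $\inter\fQ$ whose boundary components are all boundary-parallel is either a product or the complement of a collar. So if the first assertion failed, there would be infinitely many disjoint, non-parallel, incompressible surfaces in $\fM$. This contradicts Kneser--Haken finiteness \cite{BMP}. An essential surface cannot lie in a collar, so $\fQ\setminus\fS$ contains no acylindrical suborbifold.

Suppose that $\fS$ is a turnover. It has no essential curves, so an essential annular suborbifold of $\fQ\setminus\fS$ would be essential in $\fQ$. Thus there is none, and each component of $\fQ\setminus\fS$ is a page. Then $\fS$ is boundary-parallel, or else $\fM$ or a double cover fibers over the circle with turnover fiber. Both are impossible.
\end{proof}

\begin{lemma}\label{acylvol}
Let $\fQ\subset\fM$ be acylindrical, with $v=\vol\fQ$.
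\begin{enumerate}[(1)]
\item There are a component $\fC$ of $\partial\fQ$ and a number $v_0\ge\max(0.175,\frac12\voct\cb(\fC))$ such that $v\ge v_0+\frac12\voct\cb(\partial\fQ-\fC)$.
\item If the singular set of $\fM$ is a link and $\fM$ contains no turnover, then $v>1.41$. If also $\cb(\partial\fQ)\ge2/3$, then $v>1.73$.
\end{enumerate}
\end{lemma}

\begin{proof}
The regular truncated tetrahedron with dihedral angle $\theta\in(0,\pi/3)$ has edge length $\ell(\theta)$ and volume $T(\theta)$, where
$$\cosh\ell(\theta)=\frac{\cos\theta}{2\cos\theta-1},\qquad T(\theta)=\voct-3\int_0^\theta\ell(t)\,dt.$$
Numerically, $T(2\pi/7)>2.1$, $T(2\pi/9)>2.82$ and $T(\pi/9)>3.46$. Choose $\theta$ so that $\ell(\theta)$ is the least distance between boundary planes of the universal cover of $\fQ$. Miyamoto \cite{Mi} proved that $v\ge R(\theta)\area\partial\fQ$, where $R(\theta)=T(\theta)/(4(\pi-3\theta))$, and that $R$ increases from $R(0)=\voct/4\pi$. (Apply his theorem to a manifold cover.)

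On a boundary plane, the feet of the common perpendiculars of length $\ell(\theta)$ are separated by at least the side of an equilateral triangle with angles $\theta$. This follows from the right-angled hexagon rule. By the triangle bound for disk packings \cite{Bo}, each of their Voronoi cells has area at least $2\pi(\pi/(3\theta)-1)$. Suppose that a union $\fC$ of components of $\partial\fQ$ contains $k$ distinct feet, with local groups of order $m$. Put $x=\cb(\fC)$, and let $r\ge m/k$. Then $\pi/(3\theta)\le1+rx$, and therefore
\begin{equation}\label{miy}
R(\theta)\area\fC\ \ge\ \frac z2\,T\Bigl(\frac\pi{3rz}\Bigr),\qquad\text{where }z=x+\frac1r.
\end{equation}

For (1), let $\fC$ be a component containing a foot, let $r=\max(m,7)$, and let $v_0=R(\theta)\area\fC$. We have $z\ge1/6$: for $m\le7$ because $x\ge1/42$, and for $m>7$ because $z$ is the value of $\cb$ on $\fC$ punctured at the foot. Hence $v_0\ge T(2\pi/7)/12>0.175$.

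For (2), take $\fC=\partial\fQ$. Each cone order occurs an even number of times on $\fC$, so $x\ge1/3$ by \ref{conv}. If $m\ge2$, the perpendicular is a singular arc, and its two ends are distinct feet. So we may take $r=\max(m,3)/2$, as we also may if $m=1$. If $m\ge3$, the presence of two points of order $m$ and the absence of turnovers give $x\ge1-2/m$. Thus $z\ge1$ in all cases, and $v\ge T(2\pi/9)/2$. If $x\ge2/3$, we may take $r=\max(m,6)/2$ and still have $z\ge1$. Then $v\ge T(\pi/9)/2$.
\end{proof}

\section{Orbifolds without acylindrical suborbifolds}\label{sec:hier}

\begin{para}
Let $\fN$ be admissible, and let $\fG=\kish\fN$. Cut $\fG$ along discal $2$-orbifolds until its whole boundary is incompressible or spherical. Discard the discal components, and shrink the rest into $\inter\fG$. We denote the result by $\fN'$. It is $\pi_1$-injective in $\fM$, hence admissible, and $\cb(\partial\fN')\le\cb(\partial\fG)\le\cb(\partial\fN)$.
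\end{para}

\begin{lemma}\label{onestep}
If $\fN$ has $P$ pages and $\kish\fN$ has $F$ frontier components, then $\sigma(\fN)\le\sigma(\fN')+P+F$.
\end{lemma}

\begin{proof}
Let $\fC$ be the union of these pages and frontier components, and consider the exact sequence
$$H^1(\fN,\partial\fN\cup\fC)\to H^1(\fN,\partial\fN)\to H^1(\fC,\fC\cap\partial\fN).$$
Each component of $\fC$ is $I$-fibered and meets $\partial\fN$ in a double cover of its base, so it contributes at most $1$ to the dimension of the last term. Solid toric and discal $3$-orbifolds have connected, $\pi_1$-surjective boundary, and hence have $\sigma=0$. So the first term has dimension $\sigma(\kish\fN)$. A discal $2$-orbifold also has $\sigma=0$, so the same argument gives $\sigma(\kish\fN)\le\sigma(\fN')$.
\end{proof}

The Euler characteristic need not drop in passing from $\fN$ to $\fN'$, so it does not control the sum of the terms $F$ when the construction is repeated. The next lemma does.

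\begin{lemma}\label{twostep}
Let $\fN$ be admissible. Put $\fG=\kish\fN$, $\fG'=\kish\fN'$ and $\fB=\fN-\inter\fN''$. There is a $2$-orbifold $\Phi$ with $\cb(\Phi)\le\cb(\partial\fN'')$ such that
\begin{enumerate}[(1)]
\item $\cb(\partial\kish\fB)\ge\cb(\partial\fG)+\cb(\partial\fN'')-2\cb(\Phi)$, and
\item $\fG'$ has at most $6(\cb(\partial\fG')-\cb(\Phi))$ frontier components in $\fN'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{jsj}(i), and since discal orbifolds have finite groups, a non-elementary group stabilizes at most one lift of a component of $\fN''$ in a given $\widetilde\fN$. Hence no page of $\fB$ has all its horizontal boundary in $\partial\fN''$. The pages of $\fB$ with horizontal boundary in $\partial\fN$ account for at most $\cb(\partial\fN)-\cb(\partial\fG)$ of $\cb(\partial\fB)$, by \ref{jsj}(iii). The remaining pages form a product $\Phi\times I$ joining $\partial\fN$ to $\partial\fN''$. This gives (1), and also $\cb(\Phi)\le\cb(\partial\fN'')$.

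The incompressible surface $\partial\fN'$ separates $\partial\fN$ from $\partial\fN''$ in $\fB$. After an isotopy it meets $\Phi\times I$ horizontally, so it contains a horizontal copy $\Phi'$ of $\Phi$. Let $H$ be the stabilizer of a lift of a component of $\Phi\times I$. It is non-elementary. It stabilizes the nested lifts
$$\widetilde\fN''\subset\widetilde\fG'\subset\widetilde\fN'\subset\widetilde\fG\subset\widetilde\fN$$
determined by one end of the product, and the plane $D\subset\partial\widetilde\fN$ containing the other end. It also stabilizes the plane $D'$ containing the lift of $\Phi'$. This plane bounds $\widetilde\fN'$, since $H$ stabilizes only one lift of a component of $\fN'$ in $\widetilde\fN$. By \ref{jsj}(i), $D'\cap\widetilde\fG'$ and $D\cap\widetilde\fG$ are non-empty and connected. In particular $\Phi'$ can be isotoped into $\inter\partial_0\fG'$. By \ref{jsj}(ii), $D'$ is the only boundary plane of $\widetilde\fN'$ stabilized by $H$.

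We claim that each frontier component of $\fG'$ has a boundary circle which is not parallel in $\partial_0\fG'$ to a circle of $\partial\Phi'$. Suppose not. Lift the component to a strip in $\partial\widetilde\fG'$, with edges in distinct planes $D_1',D_2'\subset\partial\widetilde\fN'$. The lifts of $\Phi'$ next to the two edges give groups $H_1,H_2$ and planes $D_1,D_2\subset\partial\widetilde\fN$ as above. An element of infinite order translating the strip lies in $H_1\cap H_2$. By \ref{jsj}(ii), $D_1\cap\widetilde\fG$ and $D_2\cap\widetilde\fG$ are equal or joined by a strip, so they lie in one component of $\partial\widetilde\fG$. Exactly one boundary plane of $\widetilde\fN'$ separates this component from $\inter\widetilde\fN'$. That plane is stabilized by $H_1$ and by $H_2$, so it equals both $D_1'$ and $D_2'$. This contradiction proves the claim.

A circle as in the claim bounds a component of $\partial_0\fG'-\inter\Phi'$ with $\cb>0$. All components of this $2$-orbifold have $\cb\ge0$. So (2) follows from \ref{conv}.
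\end{proof}

\begin{para}\label{mu}
Let $\tau(\fN)$ be the largest number of disjoint turnovers in $\fN$, no two parallel in $\fN$. Let $\partial^\flat\fN$ be the union of the components of $\partial\fN$ that are not turnovers. For a $2$-orbifold $\fS$ with $n_2$ cone points of order $2$ and $n_+$ of higher order, set
$$\cb^*(\fS)=-\chi(|\fS|)+\tfrac12n_2+\tfrac23n_+,\qquad\mu(\fS)=-\chi(|\fS|)+\tfrac12n_2+n_+.$$
Then $\cb^*\le\cb\le\mu$, and all three vanish on annular orbifolds. Let $\fS$ be connected and not a turnover, with $\cb(\fS)>0$ and with $b$ boundary circles. Then $\cb^*\ge\max(1/6,b-2)$ and $\mu\ge1/2$, and $\cb^*\ge1/2$ if $b=2$. Hence $b\le6\cb^*$ and $b\le\mu+3\cb^*$.
\end{para}

\begin{proposition}\label{hier}
Let $\fN$ be admissible and contain no acylindrical suborbifold.
\begin{enumerate}[(1)]
\item $\sigma(\fN)\le6\cb(\partial^\flat\fN)+\tau(\fN)+12\kappa(\fN)$.
\item Suppose that the singular set of $\fM$ is a link and that $\fM$ contains no turnover. Then $\sigma(\fN)\le\mu(\partial\fN)+j\lfloor3\kappa(\fN)\rfloor$ with $j=3$. One may take $j=2$ if $\kish\fN'=\emptyset$, and $j=1$ if $\fN'=\emptyset$.
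\end{enumerate}
\end{proposition}

\begin{proof}
Put $\fN_0=\fN$, $\fN_{i+1}=\fN_i'$ and $\fB_i=\fN_i-\inter\fN_{i+2}$. Let $P_i$, $F_i$ and $\Phi_i$ be given by Lemmas \ref{onestep} and \ref{twostep} for $\fN_i$, and set
$$a_i=\cb(\partial\fN_i),\quad g_i=\cb(\partial\kish\fN_i),\quad y_i=\cb(\partial\kish\fB_i),\quad\phi_i=\cb(\Phi_i).$$
Then $a_i\ge g_i\ge a_{i+1}$, $\phi_i\le a_{i+2}$, and
\begin{equation}\label{rec}
y_i\ge g_i+a_{i+2}-2\phi_i,\qquad F_{i+1}\le6(g_{i+1}-\phi_i).
\end{equation}
The $\fB_i$ with $i$ even have disjoint interiors, as do those with $i$ odd. So each of $\sum y_{2i}$ and $\sum y_{2i+1}$ is at most $\kappa(\fN)$.

All these numbers have bounded denominators. Hence for large $i$ we have $y_i=0$ and $a_i=g_i=a_{i+1}$. Then \eqref{rec} gives $F_{i+1}=0$, and $P_{i+1}=0$. Every component of $\fN_{i+1}$ is thus acylindrical, so $\fN_{i+1}=\emptyset$. By Lemma \ref{onestep}, $\sigma(\fN)\le\sum(P_i+F_i)$.

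Let $t_i$ be the number of pages of $\fN_i$ bounded by turnovers. These pages, for all $i$, are disjoint, and by \ref{jsj}(i) no two have boundary components parallel in $\fN$. So $\sum t_i\le\tau(\fN)$. By \ref{conv} and \eqref{rec},
$$P_0+F_0\le t_0+6\cb(\partial^\flat\fN),\qquad P_{i+1}+F_{i+1}\le t_{i+1}+6(a_{i+1}-\phi_i)\le t_{i+1}+6y_i.$$
Summing gives (1).

For (2), redefine $a_i,g_i,y_i,\phi_i$ using $\cb^*$. The inequalities up to \eqref{rec} remain true. Indeed, they use only additivity, non-negativity on essential subsurfaces, monotonicity under compression, and the bound on the number of boundary circles in \ref{mu}.

The boundary of any $3$-suborbifold has an even number of cone points of order $2$. So $3\cb^*$ and $\mu$ take integer values on it. In particular the horizontal boundary of a page has $3\cb^*\ge1$ and $\mu\ge1$. With \ref{mu}, this gives $P_0+F_0\le\mu(\partial\fN)+3g_0$, and
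\begin{align*}
P_{i+1}+F_{i+1}&\le3(a_{i+1}-g_{i+1})+6(g_{i+1}-\phi_i)\\
&\le3y_i+3(g_{i+1}-a_{i+2})-3(g_i-a_{i+1}).
\end{align*}
The last two terms telescope to a non-positive sum. Hence
$$\sigma(\fN)\le\mu(\partial\fN)+3g_0+3\sum y_{2i}+3\sum y_{2i+1}.$$
Each of the last three terms is an integer not exceeding $3\kappa(\fN)$. If $\kish\fN'=\emptyset$, the last one vanishes. If $\fN'=\emptyset$, then $\sigma(\fN)\le P_0+F_0$.
\end{proof}

\section{Bounds for orbifold homology}\label{sec:main}

We first prove Theorem A of the introduction.

\begin{theorem}\label{mainA}
For every prime $p$ we have $h(\fM)\le10+60V$.
\end{theorem}

\begin{proof}
Suppose first that $\fM$ has no acylindrical suborbifold. Apply Proposition \ref{trichotomy} with $w=1.91V+1/3$. In cases (a) and (b),
\begin{equation}\label{closedab}
h(\fM)\le10+\lfloor3.82V+2/3\rfloor\le10+12V,
\end{equation}
because the integer part vanishes for $V\le1/12$. In case (c), let $\fS$ be a $w$-surface. By Lemma \ref{inner}, $\fM$ has no turnovers. So \eqref{pair}, \eqref{hS} and Proposition \ref{hier} give
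$$h(\fM)\le1+20w+12\kappa(\fM)<8+45V.$$

Now suppose that there is an acylindrical suborbifold. By Proposition \ref{ast} and Lemmas \ref{inner} and \ref{acylvol}, there is a finite, non-empty, maximal family of disjoint innermost ones, $\fQ_1,\ldots,\fQ_k$. Put $\fR=\fM\setminus\bigcup\fQ_i$; it contains no acylindrical suborbifold.

Cut $\fR$ along a largest family of disjoint turnovers, no two parallel and none boundary-parallel. Each of them has a side that does not bound a page, since $\fM$ is hyperbolic. That side lies in the boundary of the guts. So the family has at most $42\kappa(\fR)$ members. For a connected incompressible surface $\fC$, put $c(\fC)=1$ if $\fC$ is a turnover and $c(\fC)=6\cb(\fC)$ otherwise; extend $c$ additively. Proposition \ref{hier} gives
\begin{equation}\label{sigmaR}
\sigma(\fR)\le\sum c(\partial\fQ_i)+54\kappa(\fR).
\end{equation}

We now choose the set $\fK$ in \eqref{pair}. Let $\fQ$ be one of the $\fQ_i$, with volume $v$, and apply Proposition \ref{trichotomy} with $w=1.19v$.

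If $h(\fQ)\le2w+10$, include $\fQ$ in $\fK$. Its contribution to \eqref{pair} and \eqref{sigmaR} is at most $h(\fQ)-1+c(\partial\fQ)$. In the notation of Lemma \ref{acylvol}(1), we have $c(\fC)\le v_0/0.175$ and $c(\partial\fQ-\fC)\le42\cb(\partial\fQ-\fC)\le23(v-v_0)$. So the contribution is at most
$$2.38v+10v_0/0.175+23(v-v_0)\le60v.$$

Otherwise $\fQ$ contains a $w$-surface $\fS$, and we include $\partial\fQ\cup\fS$ in $\fK$. By Lemma \ref{inner}, Proposition \ref{hier} applies to $\fQ\setminus\fS$, and every turnover in it is parallel to a component of $\partial\fQ$. The contribution of $\fQ$ is therefore at most
\begin{equation}\label{contrib}
\sum_{\fC}\bigl(h(\fC)-1+2c(\fC)\bigr)+12\kappa(\fQ),
\end{equation}
where $\fC$ runs over the components of $\partial\fQ\cup\fS$. If $\fC$ is not a turnover, its term is at most $20\cb(\fC)$ by \eqref{hS}. If $\fC$ is a turnover, then $h(\fC)$ is $0$, $1$ or $2$, and correspondingly $\cb(\fC)$ is at least $1/42$, $1/24$ or $1/12$. Its term is then at most $48\cb(\fC)$. By Proposition \ref{ast}, \eqref{contrib} is at most
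$$(48+12)\cdot0.546v+20\cdot1.19v\le60v.$$

Adding up, we get $h(\fM)\le1+60\sum\vol\fQ_i+54\kappa(\fR)\le1+60V$, again by Proposition \ref{ast}.
\end{proof}

\begin{para}\label{linkcount}
Suppose that $p=2$ and that the singular set of $\fM$ is a link. Let $\fQ$ be $\fM$ or an acylindrical suborbifold. Let $\fS\subset\fQ$ be a connected surface of genus $g$, with $n_2$ cone points of order $2$, $n_o$ of odd order, and $n_e$ of even order greater than $2$. Put $r(\fS)=2g+(n_2+n_e)/2$ if $\fS$ separates $\fQ$, and $r(\fS)=h(\fS)$ otherwise. The classes in $H^1(\fQ)$ that vanish on $\partial\fQ$ restrict on $\fS$ to a space of dimension at most $r(\fS)$. This is because they vanish on meridians of singular arcs, and each singular circle meets a separating surface an even number of times.

Suppose that $\cb(\fS)>0$. We have
$$\cb(\fS)+2\ge2g+\tfrac12n_2+\tfrac23n_o+\tfrac34n_e,\qquad2\mu(\fS)=4g-4+n_2+2n_o+2n_e,$$
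and $h(\fS)=2g+\max(n_2+n_e-1,0)$. Comparing coefficients gives
\begin{equation}\label{hmu}
h(\fS)+2\mu(\fS)\le4\cb(\fS)+3,
\end{equation}
and gives $r(\fS)+2\mu(\fS)\le(10\cb(\fS)+8)/3$ for separating $\fS$. Hence for $w\ge1/4$, every $w$-surface satisfies
\begin{equation}\label{K}
r(\fS)+2\mu(\fS)\le K(w):=(10w+8)/3.
\end{equation}
\end{para}

The next result is Theorem B.

\begin{theorem}\label{mainB}
Suppose that $p=2$, that the singular set of $\fM$ is a link, and that $\fM$ contains no turnover. Then $h(\fM)\le10+20V$. If $V\le0.65$, $1.41$ or $1.72$, then $h(\fM)\le10$, $11$ or $14$ respectively.
\end{theorem}

\begin{proof}
For the linear bound, repeat the proof of Theorem \ref{mainA}, using \eqref{hmu} and the estimate $\sigma(\fN)\le\mu(\partial\fN)+9\kappa(\fN)$. If there is no acylindrical suborbifold, we get \eqref{closedab} or $h(\fM)\le4w+3+9\kappa(\fM)<5+13V$. Otherwise each $\fQ$ has $v>1.41$. On a closed incompressible surface that is not a turnover we have $\mu\le3\cb$ and $4\cb+2\le16\cb$. So the contribution of $\fQ$ is at most
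$$9+2.38v+3\cb(\partial\fQ)\quad\text{or}\quad16\cb(\partial\fQ)+(4.76v+2)+9\kappa(\fQ).$$
Both are less than $20v$, and the bound follows.

Now let $V\le1.72$, so that $\kappa(\fM)<0.94$ and $\lfloor3\kappa(\fM)\rfloor\le2$. A closed orientable hyperbolic $3$-manifold of volume at most $3.08$ has $h\le5$ \cite[Theorem 1.2]{CS}. So we may assume that the singular set is non-empty.

{\it Case 1: there is no acylindrical suborbifold.} By Lemma \ref{acylvol}, this case holds whenever $V\le1.41$. Lemma \ref{width} with $n=2$ gives width bounds $w<1$, $w=1.8$ and $w=2.1$ in the three volume ranges. We apply Proposition \ref{trichotomy}. Alternative (a) gives $h(\fM)\le8$. In Alternative (b), $n$ is even and $h(\fM)\le2g+n/2$ by \ref{linkcount}. The inequalities in (b) bound this by $10$, $11$ and $14$ respectively.

In Alternative (c), let $\fS$ be a $w$-surface and put $\fN=\fM\setminus\fS$. By \eqref{pair}, \eqref{K} and Proposition \ref{hier},
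$$h(\fM)\le K(w)+j\lfloor3\kappa(\fM)\rfloor.$$
If $V\le0.65$, this is less than $6+3$. In general, if $\fN'=\emptyset$, it is at most $K(2.1)+2<12$. If $\fN'\ne\emptyset$, then $\fN'$ is $0.94$-thin and has incompressible boundary. By Lemma \ref{thin} we may then replace $\fS$ by a $0.94$-surface, and $h(\fM)\le K(0.94)+6<12$.

{\it Case 2: there is an innermost acylindrical suborbifold $\fQ$.} We must show that $h(\fM)\le14$. By Lemma \ref{acylvol}, $\cb(\partial\fQ)<2/3$. Each cone order occurs an even number of times on $\partial\fQ$. If $\partial\fQ$ is connected, it is therefore a sphere of type $(2,2,n,n)$ with $3\le n\le5$. If it is disconnected, one component has type $(2,2,2,n)$ with $3\le n\le5$, by \ref{conv}. Three components would all have such types, which parity forbids. So there is just one other component. It has $\cb<1/2$, and parity forces it to have type $(2,2,2,n)$ too. In either case $\mu(\partial\fQ)=1$ and $\cb(\partial\fQ)\le3/5$.

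The rank of $H^1(\fQ)\to H^1(\partial\fQ)$ exceeds the number of components of $\partial\fQ$ by at most $1$. Indeed, in the connected case there are only two singular arcs. In the other case there are four, and each sphere imposes a non-trivial relation on their meridians.

The complement $\fR=\fM\setminus\fQ$ has $\kappa(\fR)\le0.546(1.72-1.41)<1/3$. It contains no acylindrical suborbifold, since $V<2.82$. Hence $\sigma(\fR)\le1$.

Apply Proposition \ref{trichotomy} to $\fQ$ with $w=1.55$. In cases (a) and (b), $h(\fM)\le h(\fQ)+\sigma(\fR)\le14$. In case (c), let $\fS$ be a $w$-surface and put $\fN=\fQ\setminus\fS$. Then \eqref{pair}, with $\fK=\partial\fQ\cup\fS$, gives
$$h(\fM)\le1+r(\fS)+\sigma(\fR)+\sigma(\fN)\le3+K(w)+2j.$$
If no component of $\partial\fN'$ is essential in $\fQ$, then $\fN'$ is a union of products, so $\kish\fN'=\emptyset$. The bound is then $3+K(1.55)+4<15$. Otherwise Lemma \ref{thin} lets us replace $\fS$ by a $0.94$-surface in $\fQ$, and the bound is $3+K(0.94)+6<15$.
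\end{proof}

Finally we prove Theorem C.

\begin{theorem}\label{mainC}
If $p=2$, if $\fM$ contains no turnover, and if $V\le0.305$, then $h(\fM)\le10$.
\end{theorem}

\begin{proof}
By Theorem \ref{mainB} we may assume that the singular set has a vertex. Lemma \ref{width} with $n=4$ then gives a width bound $w<1/2$. We have $\kappa(\fM)\le0.61/\voct<1/6$. As there are no turnovers, all guts are empty; so $\kappa(\fM)=0$, and there is no acylindrical suborbifold. By Proposition \ref{trichotomy}, either $h(\fM)\le2w+10<11$, or there is a $w$-surface. In the latter case \eqref{pair}, \eqref{hS} and Proposition \ref{hier} give $h(\fM)\le2w+3+12w<10$.
\end{proof}

\end{document}
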